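\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{mathptmx}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{chunk}[thm]{}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\up}[1]{{}^{#1}\!}
\newcommand{\x}{\mathbf{x}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\xra}{\xrightarrow}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\e}{e}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\pd}{pd}
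\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[On Frobenius test modules and Noether normalization]{On Frobenius test modules and Noether normalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Celikbas-Sadeghi-Yao. It states that, over a $d$-dimensional local ring of prime characteristic and positive depth, $d$ consecutive vanishings of Tor or Ext against a high Frobenius twist of a Cohen-Macaulay module with full support force finite flat, injective, or projective dimension. We deduce all three assertions from one proposition, which we prove over a Noether normalization, without induction on the dimension. We also prove their theorem on maximal Cohen-Macaulay tensor products directly from Nakayama's lemma, and remove one of its hypotheses.
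\end{abstract}

\maketitle

\section{Introduction}

In what follows, rings are commutative and Noetherian, and $(R,\fm,k)$ stands for a local ring with its maximal ideal and residue field. Modules need not be finitely generated.

Suppose $R$ has prime characteristic $p$. For an $R$-module $M$, we write $\up{e}M$ for the group $M$ on which $r\in R$ acts as multiplication by $r^{p^e}$, and $F^e_R(M)$ for the base change of $M$ along $r\mapsto r^{p^e}$. The ring is \emph{F-finite} when the $R$-modules $\up{e}R$ are finitely generated. The multiplicity of a finitely generated module $M$ is denoted by $\e_R(M)$.

By theorems of Peskine-Szpiro \cite{PS} and Herzog \cite{Her}, the modules $\Tor^R_i(\up{e}R,N)$ decide whether a finitely generated module $N$ has finite projective dimension. Koh-Lee \cite{KL} showed that one large $e$ and $\depth(R)+1$ consecutive positive values of $i$ are enough. Over a Cohen-Macaulay ring of dimension $d\geq 1$, only $d$ values are needed; see \cite{Mil}. For arbitrary modules over such a ring, Dailey-Iyengar-Marley \cite{DIM} detected finite flat dimension with $d+1$ values, and Funk-Marley \cite{FM} with $d$ values. Celikbas-Sadeghi-Yao then moved the Cohen-Macaulay hypothesis from the ring to a module. Their theorem is stated for $e\gg0$; we prove it in the following explicit form.

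\begin{thm}[{Celikbas-Sadeghi-Yao \cite[1.2]{CSY}}]\label{main}
Let $(R,\fm,k)$ be a local ring of prime characteristic $p$, dimension $d$, and positive depth. Let $M$ be a finitely generated Cohen-Macaulay $R$-module with $\Supp_R(M)=\Spec(R)$. Fix integers $t\geq 1$ and $e\geq \log_p\e_R(M)$. Then, for every $R$-module $N$:
\begin{enumerate}[\rm(i)]
\item $\fd_R(N)\leq d$, provided that $\Tor_i^R(\up{e}M,N)=0$ for $t\leq i\leq t+d-1$.
\item $\id_R(N)\leq d$, provided that $R$ is F-finite and $\Ext^i_R(\up{e}M,N)=0$ for $t\leq i\leq t+d-1$.
\item $\pd_R(N)\leq t-1$, provided that $N$ is finitely generated and $\Ext^i_R(N,\up{e}M)=0$ for $t\leq i\leq t+d-1$.
\end{enumerate}
\end{thm}

The proof in \cite{CSY} has three stages. Versions of (i) and (ii) with $d+1$ vanishings are established first, by induction on $d$ \cite[3.8--3.10]{CSY}. This needs a bound on $e$ that is valid at all localizations, which in \cite{DIM,FM} comes from Lech's inequality $\e(R_\fp)\leq\e(R)$. Next, these versions are applied to the localizations of both $N$ and its Matlis dual, in order to save one vanishing \cite[3.11]{CSY}. Finally, (iii) is obtained by a separate argument with free resolutions, which again starts with $d+1$ vanishings \cite[4.1--4.3]{CSY}.

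We replace all three stages by Proposition~\ref{key}. After a standard base change, $M$ is free of rank $\e_R(M)$ over a regular local subring $A$ of $R$. Hence $\Hom_R(\up{e}M,-)$ turns injective $R$-modules into injective $A$-modules, and $d$ consecutive vanishings produce a splitting because $A$ has global dimension $d$. A single exponent $e$ serves every prime ideal because a nilpotent matrix of size at most $p^e$ has zero $p^e$-th power. A prime filtration of $R$ then finishes the argument. No version with $d+1$ vanishings is needed, and only textbook results are quoted.

We retain several ideas from Funk-Marley \cite[proof of 3.1]{FM}, which are also used in \cite{CSY}: to pass from Tor to Ext by duality, to read the Hom complex as the beginning of an injective resolution, to make its last map vanish by minimality, and to aim at the surjectivity of a differential. What we add is the use of $A$, the filtration argument, and the observation that (iii) is an instance of the same statement.

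Section~\ref{sec:prelim} collects the standard facts, and Section~\ref{sec:proof} contains the proof of Theorem~\ref{main}. Section~\ref{sec:tensor} treats the second theorem of \cite{CSY}, which extends results of Li \cite{Li} and of \cite{CSY0}. It is derived in \cite[4.5]{CSY} from Theorem~\ref{main}(iii), for a Cohen-Macaulay module $M$. A direct argument shows that this condition on $M$ is unnecessary, which answers \cite[Question 4.12]{CSY}:

\begin{thm}\label{tensor}
Let $(R,\fm,k)$ be a local ring of prime characteristic $p$. Let $M$ and $N$ be finitely generated $R$-modules such that $\Supp_R(M)=\Spec(R)$ and $N_\fp$ is free over $R_\fp$ for each $\fp\in\Ass(R)$. Let $e$ be so large that $\fm^{[p^e]}M\subseteq(\x)M$ for some system of parameters $\x$ of $R$. If $F^e_R(N)\otimes_RM$ is maximal Cohen-Macaulay, then $N$ is free.
\end{thm}

\section{Preliminaries}\label{sec:prelim}

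In this section $(R,\fm,k)$ is a $d$-dimensional local ring of prime characteristic $p$, and $M$ is a finitely generated Cohen-Macaulay $R$-module with $\Supp_R(M)=\Spec(R)$. Everything recalled here is well known.

\begin{chunk}\label{dual}
Let $E$ be the injective hull of $k$, and let $(-)^\vee$ be the exact and faithful functor $\Hom_R(-,E)$. For $R$-modules $X$ and $Y$, there are isomorphisms
\[
\Tor_i^R(X,Y)^\vee\cong\Ext^i_R(X,Y^\vee)
\quad\text{and}\quad
\Ext^i_R(X,Y)^\vee\cong\Tor^R_i(X,Y^\vee),
\]
the second one for finitely generated $X$. Letting $X$ range over the cyclic modules, we get $\fd_R(Y)=\id_R(Y^\vee)$ and $\id_R(Y)=\fd_R(Y^\vee)$.
\end{chunk}

\begin{chunk}\label{ess}
An essential submodule contains every semisimple submodule, and it remains essential after localization; see \cite[3.2.5]{BH}. In a minimal injective resolution, the kernel of each differential is essential.
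\end{chunk}

\begin{chunk}[{Auslander-Buchsbaum \cite{AB}}]\label{bound}
If $N\neq0$ and $s=\id_R(N)$ is finite, then $s\leq d$. Indeed, after localizing at an associated prime of the last term of a minimal injective resolution, we may assume $\Ext^s_R(k,N)\neq0$. Embed $k$ in $R/(\mathbf y)$, where $\mathbf y$ is a maximal regular sequence. As $\Ext^s_R(-,N)$ is right exact, $\Ext^s_R(R/(\mathbf y),N)\neq0$, and so $s\leq\depth(R)$.
\end{chunk}

\begin{chunk}\label{base}
Write $\widehat R=k[\![z_1,\dots,z_n]\!]/\mathfrak a$, and set $S=\overline k[\![z_1,\dots,z_n]\!]/(\mathfrak a)$, where $\overline k$ is an algebraic closure of $k$. Then $S$ is faithfully flat over $R$, with maximal ideal $\fm S$. Consequently, $-\otimes_RS$ preserves the flat dimension of any module. For finitely generated modules, it preserves dimension, depth, multiplicity, and the property of having full support.

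It also preserves the vanishing assumed in parts (i) and (iii) of Theorem~\ref{main}. To see this, take a free resolution $\F$ of $N$, with terms of finite rank in case (iii), and raise the entries of its matrices to the power $p^e$ to get a complex $\F^{[p^e]}$. The groups in question are the homology groups of $M\otimes_R\F^{[p^e]}$ and of $\Hom_R(\F^{[p^e]},M)$, and the formation of both complexes commutes with $-\otimes_RS$.
\end{chunk}

\begin{chunk}\label{norm}
Assume $R$ is complete and $k$ is algebraically closed. Then $R$ is F-finite, so $\up{e}M$ is finitely generated. Choose a system of parameters $\x$ that generates a reduction of $\fm$. As $\x$ is $M$-regular, $\length_R(M/(\x)M)=\e_R(M)$; see \cite[14.13 and 14.14]{Mat} and \cite[1.1.8]{BH}. By Cohen's structure theorem \cite[A.22]{BH}, the subring $A=k[\![\x]\!]$ is regular of dimension $d$, and $R$ is module-finite over it. The Auslander-Buchsbaum formula shows that
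\[
M\ \text{ is a free $A$-module of rank }\ \e_R(M).
\]

We always let $A$ act on $\up{e}M$ \emph{without} the Frobenius twist; this action commutes with the twisted action of $R$. For an $R$-module $I$, the rule $(af)(m)=f(am)$ then makes $\Hom_R(\up{e}M,I)$ an $A$-module. For an ideal $\fq$ of $A$, there is an isomorphism, natural in $I$,
\begin{equation}\label{adj}\tag{\ref*{norm}.1}
\Hom_A\big(A/\fq,\,\Hom_R(\up{e}M,I)\big)\cong\Hom_R\big(\up{e}(M/\fq M),\,I\big).
\end{equation}
If $I$ is injective over $R$, then $\Hom_R(\up{e}M,I)$ is injective over $A$, since it represents the exact functor $\Hom_R(-\otimes_A\up{e}M,I)$.
\end{chunk}

\section{A proof of a result of Celikbas-Sadeghi-Yao}\label{sec:proof}

Each part of Theorem~\ref{main} will follow from the next proposition. The complex $\I$ in it is not required to be exact, and this is what allows us to include part (iii).

\begin{prop}\label{key}
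Let $R$, $M$, and $e$ be as in Theorem~\ref{main}, with $R$ complete and $k$ algebraically closed. Consider a complex of injective $R$-modules
\[
\I=\ \big(I^0\longrightarrow\cdots\longrightarrow I^{d-1}\xra{\ \alpha\ }I^d\xra{\ \beta\ }I^{d+1}\big)
\]
that satisfies the following conditions:
\begin{enumerate}[\rm(i)]
\item $\ker(\beta)$ is essential in $I^d$.
\item $\Hom_R(\up{e}M,\I)$ is exact in degrees $1,\dots,d$.
\end{enumerate}
Then $\alpha$ is surjective.
\end{prop}

\begin{proof}
Take $A$ as in \ref{norm}, so that each $C^j=\Hom_R(\up{e}M,I^j)$ is an injective $A$-module. Set $Z=\ker(C^0\to C^1)$ and $B=\ker(C^d\to C^{d+1})$. By (ii), we have an exact sequence of $A$-modules
\begin{equation}\label{res}\tag{\ref*{key}.1}
0\longrightarrow Z\longrightarrow C^0\longrightarrow\cdots\longrightarrow C^{d-1}\longrightarrow B\longrightarrow0.
\end{equation}
Since $A$ has global dimension $d$, the module $B$ is injective. Thus $C^d=B\oplus B'$ for some $A$-submodule $B'$.
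\smallskip

\noindent\textbf{Claim 1.} $B=C^d$.
\smallskip

\noindent\emph{Proof of Claim 1.}
Otherwise there is an $f\in B'$ such that $\fq=\Ann_A(f)$ is a prime ideal. Then $f(\up{e}M)$ is a finitely generated $R$-submodule of $I^d$, and it is a quotient of $\up{e}(M/\fq M)$.

Set $U=A\setminus\fq$ and $V=U^{-1}(M/\fq M)$, and let $J$ be the radical of $\fq\, U^{-1}R$. Over the field $\kappa=A_\fq/\fq A_\fq$, the vector space $V$ has dimension $\e_R(M)\leq p^e$. Each $z\in J$ acts on it as a nilpotent linear map, so $z^{p^e}V=0$. In other words, $J$ annihilates $\up{e}\,V\cong U^{-1}\big(\up{e}(M/\fq M)\big)$, and therefore also its quotient $U^{-1}f(\up{e}M)$. The ring $U^{-1}R/J$ is a finite product of fields, being reduced and finite over $\kappa$. So $U^{-1}f(\up{e}M)$ is semisimple over $U^{-1}R$, and it lies in $U^{-1}\ker(\beta)$ by (i) and \ref{ess}.

By finite generation, some $u\in U$ multiplies $f(\up{e}M)$ into $\ker(\beta)$. For $m\in M$, the $R$-linearity of $f$ gives $(u^{p^e}f)(m)=f(u^{p^e}m)=u\,f(m)\in\ker(\beta)$. Hence $u^{p^e}f\in B\cap B'=0$, which contradicts $u\notin\fq$. This proves Claim 1.
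\smallskip

For an $R$-module $Y$, set $T(Y)=\coker\Hom_R(Y,\alpha)$. As $I^{d-1}$ and $I^d$ are injective, the snake lemma turns each exact sequence $0\to Y'\to Y\to Y''\to0$ into an exact sequence of $R$-modules
\begin{equation}\label{T}\tag{\ref*{key}.2}
T(Y'')\longrightarrow T(Y)\longrightarrow T(Y')\longrightarrow0.
\end{equation}

\noindent\textbf{Claim 2.} $T(R/\fp)=0$ for every prime ideal $\fp\neq\fm$.
\smallskip

\noindent\emph{Proof of Claim 2.}
The prime $\fq=\fp\cap A$ is not maximal, so $\pd_A(A/\fq)<d$ by the Auslander-Buchsbaum formula. By Claim 1, the injective resolution \eqref{res} of $Z$ ends in $C^d$. Hence \eqref{adj} yields
\[
T\big(\up{e}(M/\fq M)\big)\cong\Ext^d_A(A/\fq,Z)=0.
\]
Since $M$ has full support, the support of $\up{e}(M/\fq M)$ consists of the primes containing $\fq R$. By incomparability, $\fp$ is minimal among them. So $R/\fp$ embeds in $\up{e}(M/\fq M)$, and Claim 2 follows from \eqref{T}.
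\smallskip

As $\fm$ annihilates $T(k)$, it now annihilates $T(R/\fp)$ for every prime $\fp$. Applying \eqref{T} along a prime filtration of $R$, we see that some power $\fm^s$ annihilates $T(R)=\coker(\alpha)$. Since $\depth(R)\geq1$, the ideal $\fm^s$ contains a non-zerodivisor. This element acts surjectively on the injective module $I^d$, hence on $\coker(\alpha)$. Therefore $\coker(\alpha)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For parts (i) and (iii), we may assume by \ref{base} that $R$ is complete and $k$ is algebraically closed. Below, $i$ ranges over $t,\dots,t+d-1$.

(i) By \ref{dual}, we have $\Ext^i_R(\up{e}M,N^\vee)=0$. So Proposition~\ref{key} applies to the terms of degrees $t-1,\dots,t+d$ in a minimal injective resolution of $N^\vee$. It shows that one of the differentials is surjective, so $\id_R(N^\vee)<\infty$. Thus $\fd_R(N)=\id_R(N^\vee)\leq d$ by \ref{dual} and \ref{bound}.

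(ii) Here $\up{e}M$ is finitely generated, so $\Tor_i^R(\up{e}M,N^\vee)=0$ by \ref{dual}. Part (i) gives $\id_R(N)=\fd_R(N^\vee)\leq d$.

(iii) Let $(\F,\partial)$ be a minimal free resolution of $N$, and consider
\[
\I=\ \big(F_{t+d}\otimes_RE\longrightarrow\cdots\longrightarrow F_{t+1}\otimes_RE\xra{\ \alpha\ }F_t\otimes_RE\xra{\ \beta\ }F_{t-1}\otimes_RE\big).
\]
The entries of $\partial_t$ lie in $\fm$, so $\beta$ kills the socle of $F_t\otimes_RE$, which is essential. Moreover, the complex $\Hom_R(\up{e}M,\F\otimes_RE)\cong\F\otimes_R(\up{e}M)^\vee$ has $i$-th homology $\Ext^i_R(N,\up{e}M)^\vee=0$ by \ref{dual}. Proposition~\ref{key} shows that $\alpha$ is surjective, and hence $\beta=0$. As $E$ is faithful, $\partial_t=0$, that is, $\pd_R(N)\leq t-1$.
\end{proof}

\begin{rmk}
We close the section with two comments on the hypotheses.
\begin{enumerate}[\rm(a)]
\item The bound $e\geq\log_p\e_R(M)$ is the one recorded in \cite[3.12 and 4.11]{CSY}, except that a further condition is imposed there in part (ii) when $k$ is finite. The proof above does not need that condition.
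\item Apart from ensuring $d\geq1$, the depth of $R$ matters only in the last paragraph of the proof of Proposition~\ref{key}. The theorem can fail in depth zero; see \cite[3.4]{CSY}.
\end{enumerate}
\end{rmk}

\section{On maximal Cohen-Macaulay tensor products}\label{sec:tensor}

The proof of Theorem~\ref{tensor} does not use Section~\ref{sec:proof}. It rests on the familiar fact that a high Frobenius power of a minimal presentation vanishes modulo a system of parameters; compare \cite{Li,Mil}.

\begin{proof}[Proof of Theorem~\ref{tensor}]
Assume $N\neq0$, and let $R^{\oplus m}\xra{\varphi}R^{\oplus n}\to N\to0$ be a minimal presentation. Set $W=F^e_R(N)\otimes_RM$. There is an exact sequence
\[
0\longrightarrow K\longrightarrow M^{\oplus n}\longrightarrow W\longrightarrow0,
\quad\text{where}\quad
K=\varphi^{[p^e]}(M^{\oplus m})\subseteq(\x)M^{\oplus n}.
\]
Since $\x$ is $W$-regular, this sequence stays exact modulo $(\x)$; see \cite[1.1.4]{BH}. Thus the map $K/(\x)K\to M^{\oplus n}/(\x)M^{\oplus n}$ is both injective and zero, and Nakayama's lemma gives $K=0$.

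So the $p^e$-th powers of the entries of $\varphi$ annihilate $M$. As $M$ has full support, the entries of $\varphi$ lie in every prime ideal $\fp$. Consequently, $N_\fp$ is minimally generated by $n$ elements. For $\fp\in\Ass(R)$, the module $N_\fp$ is then free of rank $n$, so $\im(\varphi)_\fp=0$. Every associated prime of $\im(\varphi)\subseteq R^{\oplus n}$ belongs to $\Ass(R)$. Hence $\im(\varphi)=0$, and $N$ is free.
\end{proof}

\begin{rmk}
If $M$ is Cohen-Macaulay, Theorem~\ref{tensor} also holds for every $e\geq\log_p\e_R(M)$, as in \cite[4.11]{CSY}. Indeed, the equality $K=0$ can be checked after the base change in \ref{base}. There the parameters $\x$ of \ref{norm} satisfy $\length(M/(\x)M)\leq p^e$, and so $\fm^{p^e}M\subseteq(\x)M$.
\end{rmk}

\end{document}
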